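\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{\textsc{Theorem}}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[de]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\mc}[1]{\mathscr{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\un}{\underline{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
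\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Murphy's law for the values of logarithmic residues]{Murphy's law for the values of logarithmic residues along plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equisingularity class of plane curve germs is stratified by the values of the logarithmic residues, or equivalently by the values of the K\"ahler differentials. We prove that this stratification satisfies Murphy's law for every fixed number $p\ge 2$ of branches. Every singularity of finite type over $\Q$, reduced or not, appears on a stratum up to a smooth factor, and every variety over $\Q$ is stably birational to a component of a stratum. Two transversal branches with one Puiseux pair each are enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset(\C^2,0)$ be a reduced curve with $p$ branches. The orders along the branches attach a value in $\Z^p$ to a meromorphic function or form on $D$ which vanishes identically on no branch. The values of $\co_D$ encode the topology of $D$. Two finer invariants are the set $\Lambda$ of values of the K\"ahler differentials and the set of values of the module $\mc R_D$ of logarithmic residues of K.~Saito \cite{Sa}. D.~Pol proved that each of them determines the other \cite[Corollary 3.32]{Pol}. She showed that they cut the base of an equisingular deformation into finitely many constructible strata, which refine the stratification by the Tjurina number and need not satisfy the frontier condition \cite[\S4]{Pol}.

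These strata are the pieces from which Zariski's moduli space \cite{Za} is assembled. The analytic classification of plane curves was obtained in \cite{HH} for one branch, in \cite{HHR} for two branches and in \cite{HR} in general. It fixes the values of a module of differentials and gives normal forms on the corresponding stratum. To know the moduli space, one must then know what kind of space a stratum is. Much is known about the generic stratum, see for example \cite{Ge,FR}, and about the sets $\Lambda$ of branches with one Puiseux pair \cite{AAM}.

The purpose of this paper is to show that, from two branches on, the strata are as complicated as arbitrary schemes. This contrasts with the equisingular stratum of a plane curve, which is always smooth \cite[\S II.2]{GLS}.

\medskip

Let $p\ge2$, and let $1<a<b$ be coprime integers. We consider the curves with branches
\begin{equation}\label{param}
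D_j:\ (x,y)=(t^a,c_j(t))\quad(j<p),\qquad D_p:\ (x,y)=(c_p(t),t^a),\qquad c_j(t)=\sum_{i\ge b}c_{j,i}t^i,
\end{equation}
where all the $c_{j,b}$ are nonzero and the $c_{j,b}^a$ with $j<p$ are distinct. They form one equisingularity class, whose conductor we denote by $\gamma\in\N^p$. The terms with $i\ge\gamma_j$ can be removed by a change of coordinates. The remaining coefficients range over an open subset $S$ of an affine space over $\Q$, and every curve of the class is isomorphic to a member of $S$. The stratum $S_\Lambda\subset S$ is defined by rank conditions, so that it has a natural scheme structure (see subsection~\ref{strata}).

We call \emph{stable cover} of a scheme $X$ any scheme isomorphic to an open subscheme of some $X\times\A^N$ which maps onto $X$. A stable cover of a stable cover is a stable cover. Our main result is:

\begin{theo}\label{main}
Let $p\ge2$, and let $X$ be a nonempty affine scheme of finite type over $\Q$. There exist $a$, $b$ and a set of values $\Lambda\subset\N^p$ such that a stable cover of $X$ is isomorphic to an open subscheme of a vector bundle over $S_\Lambda$.
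\end{theo}

\begin{cor}\label{cormain}
Fix $p\ge 2$.
\begin{enumerate}
\item For every scheme $X$ of finite type over $\Q$ and every complex point $\xi$ of $X$, there is a complex point $c$ of a stratum $S_\Lambda$ such that the germs $(X,\xi)$ and $(S_\Lambda,c)$ are isomorphic up to smooth factors.
\item Every variety over $\Q$ is stably birational to an irreducible component of a stratum.
\end{enumerate}
\end{cor}

In particular, strata of curves with two branches may have generically nonreduced components, arbitrarily many components, or components which are not unirational. These phenomena are not caused by our choice of the family $S$. The same singularities occur in the semiuniversal equisingular deformation, and the same stable birational types occur after dividing by the changes of coordinates tangent to the identity (see subsection~\ref{moduli}). We do not treat the case $p=1$, and the multiplicity $a$ which we obtain is very large.

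Statements of this kind go back to Mn\"ev's theorem on configurations of points (see \cite{LV}), and the name Murphy's law is that of R.~Vakil \cite{Va}. The closest earlier works we know concern strata of Hilbert schemes of points: D.~Erman proves Murphy's law for Hilbert function strata in several variables \cite{Er}, and R.~Silversmith studies the matroid strata of the Hilbert scheme of the line \cite{Si}. We know of no earlier universality statement for the strata $S_\Lambda$. The use of foliations to study the moduli of a curve is familiar from \cite{Ge}.

\medskip

The proof occupies the next three sections. In section~\ref{sec2} we take for the branches leaves of a foliation of order two, and we perturb them at an order close to the conductor. The logarithmic residue of the foliation turns the perturbation into a linear form $\psi$ on a quotient $\Q[x,y]/\m^{k+1}$, where $\m=(x,y)$. The set $\Lambda$ then records the ranks of the Hankel form $(q,g)\mapsto\psi(qg)$ when $q$ is restricted to certain monomial ideals.

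In section~\ref{sec3} we choose $\psi$ so that these ranks force prescribed coefficients of the square of a polynomial to vanish. The main point is to show that they impose no other equation.

In section~\ref{sec4} we show that the vanishing of coefficients of a square can express any system of equations.

\section{From logarithmic residues to Hankel forms}\label{sec2}

This section reduces Theorem~\ref{main} to a problem of linear algebra (Proposition~\ref{reduction}). All schemes are over $\Q$. A matrix on a scheme has \emph{constant rank} $r$ if its minors of size $r+1$ are zero and its minors of size $r$ generate the unit ideal. This condition defines a locally closed subscheme. On it, the kernel and the cokernel are locally free and commute with base change.

\subsection{The strata as schemes}\label{strata}

We write the restriction of a form to a branch as $h(t)\,\dd t/t$. Its value on this branch is the order of $h$. Let $E$ be the space of polynomial $1$-forms whose coefficients have degree less than $\max_j\gamma_j$. We also view $E$ as a quotient of the module $\Omega$ of formal $1$-forms. For $\un\le v\le\gamma$, where $\un=(1,\dots,1)$, restriction to the branches gives a matrix on $S$:
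$$\Phi_v:E\longrightarrow M_v=\bigoplus_{j=1}^p\bigl\langle t^i\,\dd t/t\ ;\ 1\le i<v_j\bigr\rangle .$$
Every form on the normalization with value at least $\gamma$ is the differential of an element of $\co_D$. By \cite[Propositions 2.9 and 2.21]{Pol}, the set $\Lambda$ of a curve therefore determines the ranks of the $\Phi_v$, and is determined by them.

\begin{de}
The stratum $S_\Lambda$ is the subscheme of $S$ on which every $\Phi_v$ has the constant rank prescribed by $\Lambda$.
\end{de}

For $k\ge2$, let $\Psi_k$ be the affine space of linear forms on $\Q[x,y]/\m^{k+1}$. For $\psi\in\Psi_k$ and a monomial ideal $I$, let $H_I$ be the matrix of the bilinear form
$$I\times\Q[x,y]\ni(q,g)\longmapsto\psi(qg).$$
It has finitely many nonzero entries. Let $P_d$ be the space of binary forms of degree $d$. We call $I$ \emph{convex} if each nonzero homogeneous part $I_d$ is of the form $x^iy^jP_{d-i-j}$.

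\begin{de}\label{adm}
A nonempty locally closed subscheme $Y\subset\Psi_k$ is admissible if:
\begin{enumerate}
\item for each convex ideal $I$, the matrix $H_I$ has constant rank $r_I$ on $Y$;
\item $Y$ is an open subscheme of the scheme $\Sigma\subset\Psi_k$ on which $H_I$ has constant rank $r_I$ for all the principal ideals $I=(x^iy^j)$, $i+j\le k$.
\end{enumerate}
\end{de}

\begin{prop}\label{reduction}
Let $Y\subset\Psi_k$ be admissible, let $p\ge2$, let $a$ be large enough and $b=(k+1)a+1$. Then a stable cover of $Y$ is isomorphic to an open subscheme of a vector bundle over a stratum $S_\Lambda$.
\end{prop}

For the proof we set
$$\kappa=kb,\qquad \ell_j=\gamma_j-a-1,\qquad V_j=\ell_j-\kappa .$$
We have $\gamma_j\ge(a-1)(b-1)+a^2$ by \cite[Proposition 3.19]{Pol}, whereas $b$ and $\kappa$ are linear in $a$. For large $a$ we thus have
\begin{equation}\label{large}
V_j\ge ab+a,\qquad a(a-4)>(k+2)\kappa,\qquad V_j+a(a-4)\ge\gamma_j,\qquad 2V_j-2a\ge\gamma_j .
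\end{equation}

\subsection{A foliation adapted to the branches}

For $j<p$, let $\nu_j$ be the weight for which $x,\dd x$ have weight $a$ and $y,\dd y$ have weight $b$. We define $\nu_p$ by exchanging $x$ and $y$. Let $E_0\subset E$ be the linear space of the forms $\omega$ such that, for some scalars $\lambda_1,\lambda_2$:
\begin{itemize}
\item the part of $\omega$ of $\nu_1$-weight at most $2a+b$ is $\lambda_1x(by\,\dd x-ax\,\dd y)$;
\item the part of $\omega$ of $\nu_p$-weight at most $2a+b$ is $\lambda_2y(bx\,\dd y-ay\,\dd x)$.
\end{itemize}
If $\omega=A\,\dd x+B\,\dd y\in E_0$, then
\begin{equation}\label{quad}
A\equiv y(\lambda_1bx-\lambda_2ay),\qquad B\equiv x(\lambda_2by-\lambda_1ax)\pmod{\m^3}.
\end{equation}
These two quadratic forms are coprime on the open set $E_0^*$ where $\lambda_1\lambda_2\ne0$.

\begin{lem}\label{shape}
After any base change to an $S$-scheme, the kernel of $\Phi_V$ is contained in $E_0$.
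\end{lem}

\begin{proof}
Let $\omega$ be in the kernel. If $\omega$ has no term of $\nu_1$-weight less than $i$, only its part of weight $i$ contributes to the coefficient of $t^i\dd t/t$ on $D_1$. The monomial forms of $\nu_1$-weight less than $2a+b$ are some of the $x^l\dd x$, the form $\dd y$, and $y\,\dd x$, $x\,\dd y$. Only the last two have equal weights. By induction on the weight, $\omega$ has no term of weight less than $a+b$, and its part of weight $a+b$ is a multiple of $by\,\dd x-ax\,\dd y$. The branch $D_p$ shows that this part is also a multiple of $bx\,\dd y-ay\,\dd x$, so that it is zero. The induction now continues up to the weight $2a+b$, which is that of $xy\,\dd x$ and $x^2\dd y$ only. This gives the first condition, and the second is symmetric.
\end{proof}

For $(c,\omega)\in S\times E_0^*$, let $w_j=\sum_iw_{j,i}t^i\,\dd t/t$ be the restriction of $\omega$ to $D_j$. Then $w_{j,i}=0$ for $i\le2a+b$, and for $i>b$:
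\begin{equation}\label{triang}
w_{j,2a+i}=\lambda\,a(b-i)\,c_{j,i}+(\text{a polynomial in }\omega,c_{j,b},\dots,c_{j,i-1}),
\end{equation}
where $\lambda=\lambda_1$ for $j<p$ and $\lambda=\lambda_2$ for $j=p$. We may therefore use the $w_{j,2a+i}$ as coordinates instead of the $c_{j,i}$, $i>b$. Let $\mc B$ be the space of the pairs $(\omega,(c_{j,b})_j)$, which is open in an affine space. We obtain:
\begin{equation}\label{incidence}
\{(c,\omega)\in S\times E_0^*\ ;\ \Phi_V(\omega)=0\}\simeq\mc B\times W,
\end{equation}
where $W$ is the affine space with coordinates $w_{j,i}$, $V_j\le i<\gamma_j+2a$.

By \eqref{triang}, there are unique formal series $c_j^0=c_{j,b}t^b+\cdots$ with coefficients in $\co(\mc B)$ for which all the $w_j$ vanish. They define a curve $D^0$ whose branches are leaves of $\omega$. On $\mc B\times W$ we have
\begin{equation}\label{close}
c_j\equiv c_j^0\pmod{t^{V_j-2a}}.
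\end{equation}

We now work over the function field $\K$ of $\mc B$. We set $R=\K[[x,y]]$, we choose an equation $f$ of $D^0$, and we take values along $D^0$. We denote by $\Res$ the sum of the residues on the branches. Let $\mc R$ be the module of meromorphic functions $h$ on $D^0$ such that $\Res(h\alpha)=0$ for all $\alpha\in\Omega$.

The forms orthogonal to $\co_{D^0}$ are the multiples of $\dd x/f_y=-\dd y/f_x$ by elements of $\co_{D^0}$ (Rosenlicht duality, see \cite[Chapter IV]{Se}). Hence $h\in\mc R$ if and only if $hf_x,hf_y\in\co_{D^0}$. Equivalently, $h=A'/f_x=B'/f_y$ for a form $\alpha=A'\dd x+B'\dd y\in\Omega$ which vanishes on the branches. Thus $h$ is the logarithmic residue of $\alpha/f$, and $\mc R=\mc R_{D^0}$. Let $\rho\in\mc R$ be the logarithmic residue of $\omega/f$. By \cite[Lemma 3.20]{Pol}, $\val_j(f_y)=\gamma_j+a-1$ for $j<p$, and $\val_p(f_x)=\gamma_p+a-1$. With \eqref{quad}, this gives
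$$\val_j(\rho)=-\ell_j\qquad\text{for all }j.$$

\begin{lem}\label{leaves}
Let $1\le j\le p$.
\begin{enumerate}
\item For $q\in R$ and $u\le ab$, we have $\val_j(q)\ge u$ if and only if all the monomials of $q$ have $\nu_j$-weight at least $u$.
\item If $\alpha\in\Omega$ and $\val_j(\alpha)\ge V_j-2a$, then $\alpha\in R\omega+\m^{a-2}\Omega$.
\item Each $h\in\mc R$ can be written $h=q\rho+h'$ with $q\in R$ and $\val(h'/\rho)\ge a(a-4)\cdot\un$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because monomials of weight less than $ab$ have distinct weights.

For the second one, assume for example $j<p$, and write $\alpha\wedge\omega=g\,\dd x\wedge\dd y$. On the branch we have $B\alpha=g\,\dd x$, so that $\val_j(g)\ge V_j-a\ge ab$. By the first claim, $g\in\m^a$. The initial forms of $A$ and $B$ are coprime, so that $\m^a=(A,B)\m^{a-2}$. There is thus $\alpha'\in\m^{a-2}\Omega$ with $(\alpha-\alpha')\wedge\omega=0$. As $A$ and $B$ are coprime, $\alpha-\alpha'\in R\omega$.

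The third claim follows by applying the second one to a form $\alpha$ which defines $h$. Indeed, the coefficients of $\alpha'$ have value at least $a(a-2)$, and one coefficient of $\omega$ has value $2a$.
\end{proof}

\subsection{Proof of Proposition~\ref{reduction}}

Let $\Phi_v^0$ be the matrix of $D^0$ and $C_v=\coker\Phi_v^0$. We will make finitely many choices in finite-dimensional vector spaces over $\K$. We replace $\mc B$ by a nonempty open subset on which they are defined and keep their properties, and on which each $\Phi_v^0$ has constant rank $r_v^0$.

\medskip
\textit{First step.} We show that on $\mc B\times W$:
\begin{equation}\label{coker}
\coker\Phi_v\simeq C_v\big/\langle\, g|_{D^0}\cdot w\ ;\ g\in\Q[x,y]\,\rangle,\qquad w=(w_1,\dots,w_p).
\end{equation}

Let $U\subset M_v$ be spanned by the terms of order at least $V_j-2a$ on $D_j$, for all $j$, and let $\Phi^1=\Phi_v-\Phi_v^0$. By \eqref{close}, the image of $\Phi^1$ lies in $U$. On $\m^{a-2}E$ the order increases by a further $a(a-2)$, so that $\Phi^1(\m^{a-2}E)=0$ by \eqref{large}. By \eqref{close} and \eqref{large} we also have $\Phi_v(g\omega)=g|_{D^0}\cdot w$.

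If $U=0$, then \eqref{coker} is clear. Otherwise, Lemma~\ref{leaves}(2) shows that $(\Phi_v^0)^{-1}(U)$ is contained in $E'=R\omega+\m^{a-2}E$. Let $E''$ be a complement of $E'$ in $E$. Then $E''$ injects in $M_v/(U+\Phi_v^0(E'))$. There is therefore a map $\pi:M_v\to E''$ which is zero on $U+\Phi_v^0(E')$ and such that $\pi\Phi_v^0$ is the identity on $E''$.

Since $\pi\Phi^1=0$, the map $1+\Phi^1\pi$ is an automorphism of $M_v$. It sends $\Phi_v^0(E'')$ onto $\Phi_v(E'')$ and fixes $\Phi_v(E')$. Hence $\coker\Phi_v$ is isomorphic to $M_v/(\Phi_v^0(E'')+\Phi_v(E'))$. Finally $\Phi_v^0(R\omega)=0$, so that $\Phi_v(E')$ is spanned by $\Phi_v^0(E')$ and the $g|_{D^0}\cdot w$. This proves \eqref{coker}.

\medskip
\textit{Second step.} For $u\in\Z^p$, let $I_u$ be the ideal spanned by the monomials with $\nu_j\ge u_j$ for all $j$. It is convex. Let $J=I_{(\kappa+1)\un}$, which is contained in $\m^{k+1}$. We set
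$$\psi(q)=\Res(q|_{D^0}\cdot\rho\, w).$$
Since $\val_j(\rho w)\ge-\kappa$, this is a linear form on $R/J$, and we define the matrices $H_I$ for it as before. If $\psi(q)=0$ for all $w$, then $\val_j(q)>\kappa$ for all $j$, so that $q\in J$. The linear map $w\mapsto\psi$ is therefore surjective, and we may write
\begin{equation}\label{split}
\mc B\times W\simeq\mc B\times\A^N\times(\Q[x,y]/J)^*.
\end{equation}

Let $u=\ell+\un-v$. By means of $\Res$, the dual of $C_v$ is the space of the $h\in\mc R$ with $\val(h)\ge\un-v$, taken modulo the functions without poles. For such an $h$, write $h=q\rho+h'$ as in Lemma~\ref{leaves}(3). By \eqref{large} and Lemma~\ref{leaves}(1), the class of $q$ modulo $J$ depends only on the class of $h$. Moreover,
$$\Res(h\cdot g|_{D^0}\cdot w)=\psi(qg).$$

The classes $q$ obtained in this way are exactly those of $(I_u+J)/J$. Indeed, if $q\in I_u$, we can take $h=q\rho$. Conversely, we always have $\val_j(q)\ge\min(u_j,(k+2)\kappa+1)$. By Lemma~\ref{leaves}(1), a monomial of $q$ which is not in $I_u$ has one weight greater than $(k+2)\kappa$. Since $b<(k+2)a$, this monomial lies in $J$.

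With \eqref{coker}, this shows that the conditions ``$\Phi_v$ has constant rank $r_v^0+r$'' and ``$H_{I_u}$ has constant rank $r$'' define the same subscheme of \eqref{split}.

\medskip
\textit{Third step.} Let $\Sigma'\subset(\Q[x,y]/J)^*$ be the subscheme on which $H_{I_u}$ has constant rank $r_{I_u}$ for all $u=\ell+\un-v$, that is, for $-a\un\le u\le\ell$. It contains $Y$.

If $u$ is the vector of weights of a monomial of degree $k+1$, then $I_u\subset\m^{k+1}$, because $\nu_1+\nu_p$ is $a+b$ times the degree. Then $r_{I_u}=0$, and $\psi$ vanishes on this monomial. Hence $\Sigma'\subset\Psi_k$. For $i+j\le k$ and $u=(bj,\dots,bj,bi)$, we have $I_u\equiv(x^iy^j)$ modulo $\m^{k+1}$, because $b>ka$. Hence $Y\subset\Sigma'\subset\Sigma$, and $Y$ is an open subscheme of $\Sigma'$.

Since $Y$ is nonempty, the ranks $r_v^0+r_{I_u}$ are those of some curve. Let $\Lambda$ be its set of values. By the second step, the inverse image of $S_\Lambda$ in \eqref{split} is $\mc B\times\A^N\times\Sigma'$. By \eqref{incidence} and Lemma~\ref{shape}, it is an open subscheme of the vector bundle $\ker\Phi_V$ over $S_\Lambda$. So is $\mc B\times\A^N\times Y$, which is a stable cover of $Y$.\hfill$\Box$

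\section{On the ranks of Hankel forms}\label{sec3}

We now construct admissible schemes. Let $e\ge1$, and let $\mc A=\{\alpha_0,\dots,\alpha_{l-1}\}$ be a nonempty subset of $\{0,\dots,2e-1\}$. We denote by $\mc Q(e,\mc A)$ the scheme of monic polynomials $Q(T)$ of degree $e$ such that $Q(0)$ is invertible and the coefficient of $T^\alpha$ in $Q^2$ is zero for all $\alpha\in\mc A$.

\begin{prop}\label{hankel}
Every nonempty open subscheme $\mc Q$ of $\mc Q(e,\mc A)$ has a stable cover which is an admissible subscheme of some $\Psi_k$.
\end{prop}

Let $\psi_d$ be the restriction of $\psi$ to $P_d$. The form $\psi_k$ will encode $Q$, and $\psi_{k-1}$ will impose the equations. A general choice of $\psi_{k-2}$ will prevent any further equation from appearing.

\subsection{The successive layers}

Let $I$ be a monomial ideal and $\psi$ a point of $\Psi_k$ with values in a local ring. The \emph{first layer} of $H_I$ is the family of forms $\psi_k(qg)$ on $I_d\times P_{k-d}$. If they have constant rank, we denote their kernels by $K_d\subset I_d$ and $L_{k-d}\subset P_{k-d}$. The \emph{second layer} is then the family of forms $\psi_{k-1}(qg)$ on $K_d\times L_{k-1-d}$. If they have constant rank, we denote their kernels by $K'_d$ and $L'_{k-1-d}$. A block with rows of degree $d$ and columns of degree $d'$ is said to have \emph{level} $d+d'$.

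\begin{lem}\label{layers}
Assume that the first layer has constant ranks, with sum $r_1$.
\begin{enumerate}
\item The matrix $H_I$ is equivalent to the direct sum of an invertible matrix of size $r_1$ and a matrix $H'$ on $\bigoplus K_d\times\bigoplus L_{d'}$. The blocks of $H'$ of level at least $k$ are zero, and those of level $k-1$ form the second layer.
\item Assume that the second layer also has constant ranks, with sum $r_2$, and set
$$r=r_1+r_2+\sum_{d=0}^{k-2}\min(\rk K'_d,\rk L'_{k-2-d}).$$
Then the minors of $H_I$ of size $r+1$ are zero. Over a field, $H_I$ has rank $r$ if $\psi_{k-2}$ is general, the other $\psi_d$ being fixed.
\end{enumerate}
\end{lem}

\begin{proof}
Choose complements of the $K_d$ and of the $L_{d'}$. On them, $H_I$ is block triangular with invertible blocks at level $k$. It is thus invertible there, and its inverse has blocks of level at least $k$ only. Let $H'$ be the Schur complement. The entries of $H_I$ in a row from $K$ or a column from $L$ have level at most $k-1$. Hence $H'$ differs from the restriction of $H_I$ by terms of level at most $2(k-1)-k=k-2$. Those of level $k-2$ depend only on $\psi_k$ and $\psi_{k-1}$. This proves the first claim.

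We repeat this operation with the second layer. The new correction has level at most $2(k-2)-(k-1)=k-3$. We are left with a matrix $H''$ on $\bigoplus K'_d\times\bigoplus L'_{d'}$ which is zero above level $k-2$. Its blocks of level $k-2$ are $\psi_{k-2}(qg)$, plus terms which depend only on $\psi_k$ and $\psi_{k-1}$.

Over the residue field, the definitions show that multiplication by $x$ preserves $K$ and $L$, and then that it preserves $K'$ and $L'$. So $\rk K'_d$ is nondecreasing in $d$ and $\rk L'_{k-2-d}$ is nonincreasing. Choose $d_0$ such that the minimum in the formula is the first term for $d<d_0$ and the second for $d\ge d_0$. Every nonzero entry of $H''$ lies in a row of degree less than $d_0$ or in a column of degree at most $k-2-d_0$. There are $r-r_1-r_2$ such rows and columns in all, so that the larger minors of $H''$ vanish.

Over a field, take two spaces of binary forms, the smaller of dimension $m$. The sum of the evaluations at $m$ general points pairs them with rank $m$. A general multiple of this pairing, added to a fixed matrix, still has rank $m$. For general $\psi_{k-2}$, all the blocks of $H''$ of level $k-2$ thus have maximal rank. As $H''$ is block triangular, its rank is at least $r-r_1-r_2$.
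\end{proof}

\subsection{Linear recurrences}

Let $z=(z_1,\dots,z_{2e})$. We consider the following condition:
\begin{itemize}
\item[(Z1)] all the Hankel determinants $\det(z_{\alpha+i+j})_{0\le i,j<\varepsilon}$ with $\alpha\ge1$ and $\alpha+2\varepsilon-2\le2e$ are nonzero.
\end{itemize}
If it holds and $\alpha+2\varepsilon-1\le2e$, there is a unique monic polynomial $Q_{\alpha,\varepsilon}=\sum q_iT^i$ of degree $\varepsilon$ such that $\sum_iq_iz_{\alpha+i+j}=0$ for $0\le j<\varepsilon$. In particular, $Q_{\alpha,0}=1$. Our second condition is:
\begin{itemize}
\item[(Z2)] for $\varepsilon<e$, all the $2\varepsilon+1$ coefficients of each $Q_{\alpha,\varepsilon}^2$ are nonzero.
\end{itemize}
Let $Z\subset\A^{2e}$ be the open set defined by (Z1) and (Z2). The map $z\mapsto(Q_{1,e},z_1,\dots,z_e)$ is an open immersion of $Z$ in $\A^e\times\A^e$, whose inverse is given by the recurrence.

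\begin{lem}\label{moments}
Over an algebraically closed field, every monic polynomial $Q$ of degree $e$ with $Q(0)\ne0$ is equal to $Q_{1,e}$ for some $z\in Z$.
\end{lem}

\begin{proof}
We take $z_\alpha=\lambda(T^\alpha)$ for a general linear form $\lambda$ on the polynomials modulo $Q$. The conditions are open, so that we can check them one at a time. Since $T$ is invertible modulo $Q$, the form $\lambda'=\lambda(T^\alpha\cdot\ )$ is also general.

Say that a linear form $\lambda'$ is $\varepsilon$-regular if $\lambda'(gg')$ is nondegenerate on the polynomials of degree less than $\varepsilon$. If $Q_1$ is a divisor of $Q$ of degree $\varepsilon$, the sum of the residues of $g\,\dd T/Q_1$ is an $\varepsilon$-regular form. This gives (Z1).

Let $0<\varepsilon<e$. Consider the pairs $(Q',\lambda')$ where $Q'$ is monic of degree $\varepsilon$ and prime to $Q$, and $\lambda'(T^jQ')=0$ for $0\le j<\varepsilon$. They form a vector bundle over an open set of polynomials $Q'$, hence an irreducible variety. To obtain (Z2), it suffices to find one pair in which $\lambda'$ is $\varepsilon$-regular, since a general $Q'$ then occurs in such a pair.

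Take $\lambda'$ general and $Q'=Q_{\alpha,\varepsilon}$. If $Q'$ and $Q$ had a common root $\xi$, the form $\lambda'((T-\xi)\cdot\ )$ would not be $\varepsilon$-regular. But it is a general form modulo $Q/(T-\xi)$, and this polynomial has degree $e-1\ge\varepsilon$. Hence $Q'$ is prime to $Q$.
\end{proof}

From now on we set
$$n=3l,\qquad k=(2e+1)n-2.$$
We identify $P_d$ with the polynomials of degree at most $d$ in $\zeta=y/x$. We write $\sigma_s=\psi_k(\zeta^s)$ for $0\le s\le k$, and $\mu_s=\psi_{k-1}(\zeta^s)$ for $0\le s\le k-1$. To $z\in Z$ we attach the form $\psi_k$ given by
\begin{equation}\label{sigma}
\sigma_{n\alpha-1}=z_\alpha\quad(1\le\alpha\le2e),\qquad\sigma_s=0\quad(s\not\equiv-1\bmod n).
\end{equation}
Each form of the first layer of a convex ideal splits, according to the exponents modulo $n$, into Hankel matrices on consecutive $z_\alpha$. They have maximal rank by (Z1). The first layer therefore has constant ranks on $Z$.

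To describe its kernels we use Sylvester's theorem (see \cite[\S1.3]{IK}). Let $\chi$ be a linear form on $P_{k'}$ over a field. Let $\Ann\chi$ be the homogeneous ideal whose part of degree $d\le k'$ is $\{q\,;\,\chi(qP_{k'-d})=0\}$, and which contains $\m^{k'+1}$. It is generated by two forms $F,G$ with $\deg F\le\deg G$ and $\deg F+\deg G=k'+2$. If $\chi=0$, we take $F=1$.

\begin{lem}\label{generator}
Let $z\in Z$ and $\chi=\psi_k(x^iy^j\cdot\ )$, so that $k'=k-i-j$. Assume $\deg F<\deg G$. Up to a scalar, $F=x^uy^v\cdot x^{n\varepsilon}Q_{\alpha,\varepsilon}(\zeta^n)$ for some $u,v,\alpha,\varepsilon$. The interval $[j+v,k-i-u]$ contains exactly $2\varepsilon$ integers congruent to $-1$ modulo $n$, and $\deg G\le n(\varepsilon+1)$.
\end{lem}

\begin{proof}
The ideal $\Ann\chi$ is stable when $y$ is multiplied by an $n$-th root of unity, and $F$ is unique up to a scalar. Hence $F=x^uy^v\cdot x^{n\varepsilon}Q'(\zeta^n)$, with $Q'$ monic of degree $\varepsilon$ and $Q'(0)\ne0$. The interval in the statement contains $m=k'+1-u-v$ integers, and $\deg G=m+1-n\varepsilon$.

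The condition $F\in\Ann\chi$ means that the $z_\alpha$ located in this interval satisfy the recurrence $Q'$. By (Z1) there are at most $2\varepsilon$ of them. Thus $m<(2\varepsilon+1)n$, which gives the bound on $\deg G$. On the other hand, $\deg G>\deg F\ge n\varepsilon$ gives $m\ge2n\varepsilon$. There are therefore exactly $2\varepsilon$ of them, and $Q'$ is one of the $Q_{\alpha,\varepsilon}$.
\end{proof}

\begin{lem}\label{second}
Let $I$ be convex, let $\psi_k$ be given by \eqref{sigma}, and assume that $K_d$ and $L_{k-1-d}$ are nonzero. In suitable bases over $Z$, the second layer on $K_d\times L_{k-1-d}$ is a Hankel matrix $(\eta_{s_0+u+v})_{u,v}$, where, for a fixed pair $(\alpha,\varepsilon)$,
$$\eta_s=\psi_{k-1}\bigl(\zeta^sQ_{\alpha,\varepsilon}(\zeta^n)^2\bigr).$$
\end{lem}

\begin{proof}
We work at the generic point of $Z$. Write $I_d=x^iy^jP_{d_1}$ and $I_{d+1}=x^{i'}y^{j'}P_{d+1-i'-j'}$, so that $i'\le i$ and $j'\le j$. Let $\chi,F,G$ and $\chi',F',G'$ be attached to $x^iy^j$ and to $x^{i'}y^{j'}$, and set $d_2=k-1-d$. Then
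$$K_d=x^iy^j(\Ann\chi)_{d_1},\qquad L_{d_2}=(\Ann\chi')_{d_2}\subset(\Ann\chi)_{d_2}.$$
Both $d_1$ and $d_2$ are at least $\deg F$, and $d_1+d_2=k'-1$. Hence both are less than $\deg G$. Since $x^{i-i'}y^{j-j'}F\in\Ann\chi'$, we have $\deg G'\ge\deg G$. It follows that $K_d$ consists of the multiples of $x^iy^jF$, that $L_{d_2}$ consists of the multiples of $F'$, and that $F$ divides $F'$.

Lemma~\ref{generator} applies to $F$ and to $F'$, and $\deg F'\le d_2<n(\varepsilon+1)$. So $F$ and $F'$ involve the same polynomial $Q_{\alpha,\varepsilon}$. The monomial multiples of $x^iy^jF$ and of $F'$ give the stated matrix. They remain linearly independent at every point of $Z$, so that they are bases over $Z$.
\end{proof}

\begin{lem}\label{maxrank}
Consider a Hankel matrix $(\eta_{s_0+u+v})$ over a field of characteristic zero. Assume that the $\eta_s$ with $3\nmid s$ are independent variables, and that the others are constants. Unless it consists of a single constant entry, the matrix has maximal rank.
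\end{lem}

\begin{proof}
If the main antidiagonal of a square matrix of size $m$ carries a variable, the $m$-th power of this variable occurs in the determinant. A nonsquare matrix contains two adjacent maximal square blocks, and one of them is of this kind.

There remains a square matrix of size $m\ge2$ whose main antidiagonal is constant. Let $X_i$ be the entry on the antidiagonal at signed distance $i$ from it. For $i=\pm1,\pm2$ it is a variable. Reverse the order of the columns. If $m$ is even, the monomial $(X_1X_{-1})^{m/2}$ comes from exactly one permutation. If $m$ is odd, the permutations which give $X_2X_{-1}^2(X_1X_{-1})^{(m-3)/2}$ all consist of one cycle on three consecutive integers and of disjoint transpositions. They have the same sign, so that this monomial occurs.
\end{proof}

\subsection{Proof of Proposition~\ref{hankel}}

The multiples of $3$ between $0$ and $k-1$ are the integers $3i+n\alpha$ with $0\le i<l$ and $0\le\alpha\le2e$. Let $Y_1\subset\Psi_k$ be the subscheme defined by the following conditions:
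\begin{itemize}
\item $\psi_k$ is given by \eqref{sigma}, with $z\in Z$ and $Q_{1,e}\in\mc Q$;
\item for each $i$, the coordinate $\mu_{3i+n\alpha_i}$ is invertible, and $\mu_{3i+n\alpha}=0$ for $\alpha\ne\alpha_i$.
\end{itemize}
The $\mu_s$ with $3\nmid s$ and the forms $\psi_0,\dots,\psi_{k-2}$ are free. By Lemma~\ref{moments}, $Y_1$ is a stable cover of $\mc Q$.

\medskip
\textit{First step: the ranks are constant.} Let $I$ be convex, and consider one of the matrices of Lemma~\ref{second}. Since $3$ divides $n$, the $\eta_s$ with $3\nmid s$ are linear forms in the free coordinates $\mu_{s'}$. They are linearly independent, because $Q_{\alpha,\varepsilon}$ is monic. For $s=3i+n\beta$ we have on $Y_1$:
\begin{equation}\label{eta}
\eta_s=\mu_{3i+n\alpha_i}\cdot\bigl(\text{coefficient of }T^{\alpha_i-\beta}\text{ in }Q_{\alpha,\varepsilon}^2\bigr).
\end{equation}
If $\varepsilon<e$, this function is invertible when $0\le\alpha_i-\beta\le2\varepsilon$, by (Z2), and is zero otherwise. If $\varepsilon=e$, the inequality $s+2en\le k-1$ forces $\beta=0$, and $\eta_s$ is zero by the equations of $\mc Q$.

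By Lemma~\ref{maxrank}, each matrix of the second layer is therefore of one of two kinds. Either it is the zero matrix of size $1\times1$ on the scheme $Y_1$, or it has maximal rank as soon as the free $\mu_s$ are general, whatever the other coordinates are. On the open set where the matrices of the second kind have maximal rank, the second layer has constant ranks. The integer $r$ of Lemma~\ref{layers} is then the same at all points; we call it $r_I$.

Let $Y\subset Y_1$ be the open subscheme on which this holds and $H_I$ has rank at least $r_I$, for all convex $I$. There are finitely many such ideals modulo $\m^{k+1}$. By Lemma~\ref{layers}(2), $H_I$ has constant rank $r_I$ on $Y$, and $Y$ maps onto $\mc Q$. Thus $Y$ is a stable cover of $\mc Q$ which satisfies the first condition of Definition~\ref{adm}.

\medskip
\textit{Second step: the ranks give back the equations.} We have $Y\subset\Sigma$. It remains to prove that the equations of $Y_1$ hold in the local ring $\co$ of $\Sigma$ at any point of $Y$.

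For $I=(x^{k-s}y^s)$, the only entry of $H_I$ is $\sigma_s$. If $s\not\equiv-1\bmod n$, then $r_I=0$, so that $\sigma_s=0$ in $\co$. Hence \eqref{sigma} holds, with $z\in Z(\co)$.

For $I=(x^{k-1-s}y^s)$, the entries of $H_I$ are $\mu_s$, $\sigma_s$ and $\sigma_{s+1}$. If $3$ divides $s$, the last two vanish. If moreover $s$ is not one of the $3i+n\alpha_i$, then $r_I=0$, so that $\mu_s=0$ in $\co$.

Finally, let $I$ be generated by $x^{n-3-3i}y^{3i}$, which has degree $k-2en-1$. The corresponding form $\chi$ involves $\sigma_{3i},\dots,\sigma_{3i+2en+1}$, hence all the $z_\alpha$, and $\Ann\chi$ contains $x^{en}Q_{1,e}(\zeta^n)$. By Lemma~\ref{generator}, this is the generator $F$, since a divisor of it has $u=v=0$ and so $\varepsilon=e$. Therefore $K$ starts in degree $k-1-en$ and $L$ starts in degree $en$, both with rank one. By Lemma~\ref{layers}(1), the only entry of $H'$ which may be nonzero is
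$$\eta_{3i}=\psi_{k-1}\bigl(\zeta^{3i}Q_{1,e}(\zeta^n)^2\bigr).$$
It vanishes at the closed point and $H_I$ has constant rank, so that $\eta_{3i}=0$ in $\co$. Formula \eqref{eta} holds in $\co$, because it only uses the vanishing of the $\mu_s$ just proved. The coefficient of $T^{\alpha_i}$ in $Q_{1,e}^2$ is thus zero in $\co$, for each $i$. The other conditions which define $Y$ are open.\hfill$\Box$

\section{Squares of polynomials and the universality of the strata}\label{sec4}

We show in this section that the schemes $\mc Q(e,\mc A)$ are universal. We then finish the proof of Theorem~\ref{main}, and we relate it to the moduli spaces.

\subsection{Vanishing coefficients of a square}

\begin{prop}\label{squares}
Every nonempty affine scheme $X$ of finite type over $\Q$ has a stable cover which is an open subscheme of some $\mc Q(e,\mc A)$.
\end{prop}

\begin{proof}
\textit{First step.} Choose equations of $X$ with integer coefficients, and write each coordinate as the sum of two new invertible coordinates. This replaces $X$ by a stable cover which is closed in a torus. Write each equation as a sum of monomials with signs, repetitions being allowed. For each of these terms, introduce a new coordinate $\theta$ and the equation $1+\theta=0$, and replace the sign of the term by $\theta$ or $\theta^2$. We may thus assume that $X\subset\Gm^d$ is defined by a nonempty finite family of equations
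$$f(\xi)=\sum_{m\in\Delta_f}\xi^m,\qquad\emptyset\ne\Delta_f\subset\Delta=\{0,\dots,M\}^d,\quad M\ge1.$$

\textit{Second step.} We consider finite families of Laurent polynomials $U_\iota=\sum_mu_{\iota,m}\tau^m$ in $d$ variables, with prescribed supports and independent invertible coefficients. The equations we allow are the vanishing of a coefficient of a product $U_\iota U_{\iota'}$ with $\iota\ne\iota'$.

Let $\delta\in\Z^d$ be nonzero. Such equations can express that the members of a given nonempty collection of ratios $u_{\iota,m+\delta}/u_{\iota,m}$ are all equal. Indeed, add to the family a binomial $\pi_0+\pi_1\tau^\delta$. The coefficient of $\tau^{m+\delta}$ in its product with $U_\iota$ is $\pi_0u_{\iota,m+\delta}+\pi_1u_{\iota,m}$. Its vanishing says that the ratio is $-\pi_1/\pi_0$. The new coordinates only add a factor $\Gm$.

We start from $U_+$ with support $\Delta$, from $U_-$ with support $-\Delta$, and from one $U_f$ with support $-\Delta_f$ for each equation. With the basis vectors as differences $\delta$, we impose
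$$u_{+,m}=u_{+,0}\,\beta^m,\qquad u_{-,-m}=u_{-,0}\,\beta'^{\,m}\qquad(m\in\Delta),$$
where $\beta,\beta'\in\Gm^d$ are free. With the differences of elements of $\Delta_f$, we impose $u_{f,-m}=\lambda_f\beta'^{\,m}$ for $m\in\Delta_f$, where $\lambda_f\in\Gm$ is free. The constant coefficient of $U_+U_f$ is then $u_{+,0}\lambda_f\,f(\beta\beta')$, and we require it to vanish. The scheme so defined is the product of $X$ and a torus.

\textit{Third step.} Choose a homomorphism $\phi:\Z^d\to\Z$ which is injective on the sum of any two supports. Choose integers $o_\iota$ such that the sums $o_\iota+o_{\iota'}$, for the various unordered pairs with repetition, are very far apart. Set
$$U(T)=\sum_{\iota,m}u_{\iota,m}T^{o_\iota+\phi(m)}.$$
The exponents are distinct. After a translation they form a set $\mc P\subset\N$ which contains $0$. Up to a factor $2$, each of our equations is one coefficient of $U^2$. Let $\mc A_1$ be the set of the corresponding exponents. We take $e>2\max\mc P$ and
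$$\mc A=\mc A_1\cup\{e+j\ ;\ 0\le j<e,\ j\notin\mc P\}.$$

Let $Q=T^e+\sum_{j<e}q_jT^j$. The coefficient of $T^{e+j}$ in $Q^2$ is $2q_j+\sum q_iq_{i'}$, where $i+i'=e+j$ and $j<i,i'<e$. Two such indices cannot both lie in $\mc P$. By descending induction on $j$, the equations indexed by $\mc A\setminus\mc A_1$ are equivalent to $q_j=0$ for all $j\notin\mc P$, that is, to $Q=T^e+U$. The part of $Q^2$ of degree less than $e$ is then $U^2$. The scheme of the second step is thus the open subscheme of $\mc Q(e,\mc A)$ on which the $q_j$ with $j\in\mc P$ are invertible.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Propositions~\ref{squares}, \ref{hankel} and \ref{reduction} in this order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
We may assume that $X$ is affine. The stable cover $X'$ given by Theorem~\ref{main} is smooth and surjective over $X$, and smooth over $S_\Lambda$. This gives the first claim. If $X$ is a variety, so is $X'$, and its image is an integral open subscheme of $S_\Lambda$. A vector bundle is locally trivial, so that this image is stably birational to $X'$, hence to $X$.
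\end{proof}

\subsection{Relation with the moduli spaces}\label{moduli}

\begin{remar}
Let $c$ be a complex point of $S$, and let $T$ be the base of the semiuniversal equisingular deformation of the corresponding curve. It is smooth, and the family over it has a simultaneous parametrization with constant characteristic exponents and contacts \cite[\S II.2]{GLS}. After a change of coordinates, this parametrization has the truncated form \eqref{param}. The family over $T$ is thus induced by a map $T\to(S,c)$. By semiuniversality, its composite with a classifying map $(S,c)\to T$ is an automorphism, so that the classifying map is smooth.

The cokernels of the $\Phi_v$ do not depend on the coordinates and commute with base change. Hence $S_\Lambda$ is locally the inverse image of the corresponding stratum of $T$, and Corollary~\ref{cormain}(1) holds for the strata of $T$.
\end{remar}

\begin{remar}
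For curves with several tangents, the normal forms of \cite{HHR,HR} are indexed by the values of $\m^2\Omega$ rather than those of $\Omega$. Theorem~\ref{main} holds for this stratification too. Indeed, in the first step of the proof of Proposition~\ref{reduction} we have $E'\subset\m^2E$. If $U\ne0$, the same argument shows that restricting $\Phi_v$ to $\m^2E$ only adds the free summand $E/\m^2E$ to the cokernel. If $U=0$, the restricted matrix depends only on the point of $\mc B$, and it has constant rank once $\mc B$ is shrunk. The two stratifications therefore agree on $\mc B\times W$, and $E_0\subset\m^2E$.
\end{remar}

\begin{remar}
These normal forms classify curves up to changes of coordinates tangent to the identity. Such a change $(x+g_1,y+g_2)$ preserves the form \eqref{param}, after reparametrization, exactly when all the monomials of $g_2$ have $\nu_1$-weight greater than $b$ and all those of $g_1$ have $\nu_p$-weight greater than $b$. The jets of these changes form a connected unipotent group, which acts on $S$ and on each component of a stratum. By Rosenlicht's theorem \cite{Ro}, a component is birational to the product of its rational quotient and an affine space.

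Every variety over $\Q$ is therefore stably birational to the rational quotient of such a component. In particular, already for two branches, the coefficients of the normal forms in a stratum cannot in general be expressed rationally in terms of free parameters.
\end{remar}

\end{document}
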